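\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{\mathbf r}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\begin{document}

\title{Thermal suppression of self-interference in expanding toroidal Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how temperature changes the interference rings of a quasi-2D Bose
gas released from a toroidal trap, with the thermal atoms free to move and the
interactions kept during the flight. For a narrow ring in classical-field
theory we prove a closed formula for the mean density. It holds uniformly in
time, for multiply and simply connected clouds alike. The ring amplitude
decreases strictly with temperature and is at most $e^{-T/2T_\phi}$ times its
value at $T=0$, where $T_\phi$ is the phase-coherence temperature. This is the
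opposite of the trend obtained with a frozen thermal cloud. The rings survive
when an offset of the trap centers opens the torus, and vanish at $\pi$ times
the offset that opens it. For any trap shape and interaction strength, we also
derive from the $N$-body Schr\"odinger equation a Gaussian bound on every
Fourier component of the expanding density.
\end{abstract}

\maketitle

\section{Introduction}

Free expansion converts the phase of a Bose gas into a density pattern. This is
how the coherence of Bose-Einstein condensates was
demonstrated~\cite{andrews}, and how thermal phase fluctuations~\cite{petrov}
were detected in elongated clouds~\cite{dettmer}. To interpret such images one
needs to know what the thermal atoms do during the flight.

A toroidal condensate~\cite{ryu} interferes with itself, since atoms from
opposite sides of the torus meet after crossing the center. At $T=0$ the
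pattern has been studied with the Gross-Pitaevskii (GP) equation~\cite{murray},
and Toikka described its concentric rings analytically for a noninteracting,
rotationally symmetric cloud~\cite{toikka}. At finite temperature, Mathey
\emph{et al.}~\cite{mathey} identified the scale $T_\phi$ at which a uniform
ring loses coherence. Assuming Gaussian phase fluctuations and a
noninteracting flight, they predicted weaker interference at the center. Phase
fluctuations have since been measured in closed and cut
rings~\cite{sabharwal}, and simulations of expanding shells show a central
population that falls with temperature~\cite{shell}.

Roy and Angom~\cite{roy} included both the interactions during the flight and
an offset between the harmonic and Gaussian parts of the trap, which turns the
torus into a crescent~\cite{roy2}. They held the thermal cloud fixed while the
condensate expanded. In this approximation they found that temperature makes
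the rings appear earlier and more strongly, in both geometries.

In the present work we keep the interactions and the offset, and let the
thermal atoms move. For a narrow ring we use classical-field
theory~\cite{blakie}, previously applied numerically to harmonically trapped
clouds in expansion~\cite{gawryluk}. We prove that the mean density converges
to the explicit expression in Eq.~(\ref{main}), in which heating always
weakens the rings. Ballistic flight and a rigid density profile are derived,
not assumed, and all thermal winding numbers are summed. For a uniform ring at
$T\gg T_\phi$, the windings double the decay rate given by the Gaussian
theory of Refs.~\cite{mathey,sabharwal}. For clouds of any shape we prove the
many-body bounds in Eqs.~(\ref{fourier}) and (\ref{highpass}), which involve
no mean-field approximation.

\section{Theoretical methods}

We set $\hbar=m=k_{\rm B}=\omega_x=1$ and put the origin at the center of the
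Gaussian barrier. Up to a constant, the trap of Ref.~\cite{roy} is
\begin{equation}
V=\tfrac12r^2+U_0e^{-r^2/2\sigma^2}+\Delta_x r\cos\theta ,
\label{trap}
\end{equation}
where $\Delta_x$ is the offset. At $t=0$ it is switched off, and the atoms
expand in the plane with their interactions on. We write $n(\br,t)$ for the
ensemble-averaged density of all atoms, $\|\cdot\|$ for the $L^2$ norm, and
$C,c$ for positive constants.

\subsection{Complex boosts of the thermal state}
\label{sec:boost}

Consider $N$ bosons with
\begin{equation}
H=H_0+\sum_jV(\br_j),\quad
H_0=\sum_j\frac{\mathbf p_j^2}{2}+\sum_{i<j}v(\br_i-\br_j).
\end{equation}
In this subsection $V$ and $v$ are any locally bounded potentials that are
bounded below, with $Z={\rm Tr}\,e^{-H/T}<\infty$. The state $e^{-H/T}/Z$
evolves under $H_0$. Complex gauge transformations are a known way to bound
equilibrium correlations~\cite{mcbryan,koma}. Here Galilean invariance lets us
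carry such a bound through the interacting flight.

Let $\mathbf P$ be the total momentum, and define
\begin{equation}
H(\bm\kappa)=H-\bm\kappa\cdot\mathbf P+\tfrac12N\bm\kappa\cdot\bm\kappa .
\end{equation}
For real $\bm\kappa$ this is $H$ conjugated by the boost
$\exp(i\bm\kappa\cdot\sum_j\br_j)$, and the boosted state has density
$n(\br-\bm\kappa t,t)$. Let $b$ be a plane wave, or a Schwartz function with
compactly supported Fourier transform. With
$B=e^{iH_0t}\sum_jb(\br_j)e^{-iH_0t}$,
\begin{equation}
Z^{-1}{\rm Tr}\big[Be^{-H(\bm\kappa)/T}\big]
=\int b(\br+\bm\kappa t)\,n(\br,t)\,d^2r .
\label{galilei}
\end{equation}

Now take $\bm\kappa=\bm\kappa_1+i\bm\kappa_2$. Then
\begin{equation*}
H(\bm\kappa)=H(\bm\kappa_1)
-i\bm\kappa_2\cdot(\mathbf P-N\bm\kappa_1)-\tfrac12N\kappa_2^2 .
\end{equation*}
Since $\mathbf P$ is $H$-bounded with relative bound zero,
$e^{-H(\bm\kappa)/T}$ is entire in $\bm\kappa$~\cite{kato} and obeys the
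Trotter product formula. In the $J$-step product the middle term gives unitary
factors. Each factor $e^{-H(\bm\kappa_1)/JT}$ has Schatten $J$-norm $Z^{1/J}$.
H\"older's inequality and lower semicontinuity of the trace norm give
\begin{equation}
{\rm Tr}\,\big|e^{-H(\bm\kappa)/T}\big|\le Z e^{N\kappa_2^2/2T}.
\end{equation}
Both sides of Eq.~(\ref{galilei}) are therefore entire, and the identity holds
for complex $\bm\kappa$. The operator norm of $B$ is at most $N\sup|b|$.
Setting $\bm\kappa=i\by/t$ gives, for all real $\by$,
\begin{equation}
\Big|\int b(\br+i\by)\,n\,d^2r\Big|\le N\sup|b|\;e^{y^2/2\xi_t^2},
\quad \xi_t^2=\frac{Tt^2}{N}.
\label{key}
\end{equation}

\subsection{Classical-field description of a narrow ring}
\label{sec:model}

For $U_0>\sigma^2$ the symmetric part of Eq.~(\ref{trap}) has its minimum at
$R=\sigma[2\ln(U_0/\sigma^2)]^{1/2}$. The radial oscillator length there is
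$w=(\sigma/R)^{1/2}$, and the ring is narrow when $\delta=w/R\ll1$. A single
field describes the condensate and the thermal atoms. Initially it lies in the
lowest radial mode,
\begin{equation}
\psi(\br,0)=\sqrt{\frac Nr}\,h(r-R)f(\theta),\quad
h(s)=\frac{e^{-s^2/2w^2}}{(\pi w^2)^{1/4}} .
\label{initial}
\end{equation}
After release it obeys the full two-dimensional equation
\begin{equation}
i\partial_t\psi=-\tfrac12\nabla^2\psi+U|\psi|^2\psi ,\qquad U>0.
\label{gp}
\end{equation}
This has a global, norm-conserving solution with finite space-time $L^4$ norm
for every square-integrable initial field~\cite{dodson}.

To leading order in $\delta$, the grand-canonical GP energy of
Eq.~(\ref{initial}) gives $f$ the Gibbs weight
\begin{equation}
\exp\Big[-\frac1{2\tau}\int_0^{2\pi}\big(|f'|^2+\Lambda W\big)d\theta\Big],
\label{gibbs}
\end{equation}
where
\begin{gather}
W=(|f|^2-\nu_0)^2-(\nu-\nu_0)^2,\nonumber\\
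\nu_0=\bar\mu-\frac{\alpha}{2\pi}\cos\theta,\qquad \nu=\max(\nu_0,0).
\end{gather}
We fix the scaled chemical potential $\bar\mu$ by $\int\nu\,d\theta=1$. The
other parameters are
\begin{gather}
\tau=\frac{T}{\pi^2T_\phi},\qquad T_\phi=\frac{N}{\pi^2R^2},\qquad
\Lambda=\frac{UN}{\sqrt{2\pi}\,\delta},\nonumber\\
\alpha=\frac{\Delta_x}{\Delta_c},\qquad
\Delta_c=\frac{UN}{(2\pi)^{3/2}wR^2}.
\label{param}
\end{gather}
Equation~(\ref{gibbs}) denotes the measure of closed planar Brownian paths,
with variance $\tau$ per component and unit angle, reweighted by the term in
$W$. At $T=0$ we take for $f$ the non-negative minimizer of the energy.

Equations~(\ref{initial})--(\ref{gibbs}) define the model, and
$n=\langle|\psi|^2\rangle$. We study it at fixed $\tau,\alpha\ge0$ in the
limit
\begin{equation}
\delta\to0,\qquad \delta\ll UN\ll[\delta\ln(1/\delta)]^{-1/2}.
\label{limit}
\end{equation}
This includes every fixed $UN>0$, however large, and implies
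$\Lambda\to\infty$. Physically, the model applies when $T$ lies above the
mean-field energy and below the radial level spacing, that is, for
$\Lambda\ll\tau N\ll\delta^{-2}$. This window is compatible with
Eq.~(\ref{limit}).

\subsection{Coherence in the trap}
\label{sec:coh}

\subsubsection{Phase fluctuations}

Given its modulus, a planar Brownian path has a phase that diffuses with the
clock $\tau\int d\theta/|f|^2$~\cite{revuz}. The weight $W$ depends only on
the modulus and does not change this conditional law. Two points $\theta$ and
$\theta'$ divide the ring into two arcs, with
\begin{equation}
A_i=\tau\int_{{\rm arc}\ i}\frac{d\theta}{|f|^2},\qquad i=1,2.
\label{clock}
\end{equation}
Their phase difference $\varphi$ has a probability density proportional to the
product of the two heat kernels $\sum_ke^{-k^2A_i/2}e^{ik\varphi}$,
$k\in\mathbb Z$. The conditional mean of $e^{i\varphi}$ is thus
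\begin{equation}
\Gamma(A_1,A_2)=
\frac{\sum_ke^{-[(k+1)^2A_1+k^2A_2]/2}}{\sum_ke^{-k^2(A_1+A_2)/2}} .
\label{gamma}
\end{equation}
This includes all winding numbers; such sums are familiar from uniform
Luttinger liquids~\cite{delmaestro}. Put $A=A_1+A_2$. Completing the square,
and using Poisson summation and the Jacobi triple product, we get
\begin{equation}
\Gamma=e^{-A_1A_2/2A}\prod_{j\ge1}
\Big[1-\frac{\sin^2(\pi A_1/A)}{\cosh^2[(2j-1)\pi^2/A]}\Big].
\label{product}
\end{equation}
By Eq.~(\ref{gamma}), $\Gamma$ extends continuously to $(0,\infty]^2$, with
$\Gamma(A_1,\infty)=e^{-A_1/2}$.

\subsubsection{Density fluctuations}

We next show that $d(\theta)=\big||f|-\sqrt\nu\big|$ tends to zero as
$\Lambda\to\infty$. The convergence has to be uniform in $\theta$, since a
single narrow dip could dominate Eq.~(\ref{clock}). Here $\tau>0$, and
constants depend only on $\tau$ and $\alpha$. We use $W\ge d^4$, and
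$W\le Cd^2$ for $d\le1$.

Let $X=\int W\,d\theta/2\tau$. The ensemble at $\Lambda$ is the one at
$\Lambda=1$ reweighted by $e^{-(\Lambda-1)X}$. The latter gives the event
$X<\epsilon$ a probability $P_\epsilon>0$, because Brownian loops have full
support. Hence
\begin{equation*}
\langle X\rangle\le2\epsilon+P_\epsilon^{-1}
\sup_{X\ge2\epsilon}Xe^{-(\Lambda-1)(X-\epsilon)}
\end{equation*}
for every $\epsilon>0$, and so
\begin{equation}
\Big\langle\int d^4\,d\theta\Big\rangle\to0 .
\label{l4}
\end{equation}

Fix $\zeta\in(0,1)$ and a small $\eta>0$, and cut the ring into equal arcs of
small length $a$. Averaging Eq.~(\ref{l4}) over rotations of the cuts shows
that they can be placed, for each $\Lambda$, so that $d\le\eta$ at all cuts
with probability tending to one. Condition on such values of $f$ at the cuts.
On each arc $f$ is then a Brownian bridge with the weight
$\exp(-\Lambda\int W/2\tau)$. Write $L=\sqrt\Lambda$.

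To bound the total weight from below, join the end values by a path $\bar f$
with linear phase. Take its amplitude to be $(\nu+L^{-2})^{1/2}$, corrected
linearly within $1/L$ of each end to match the end values. Since
$\int\nu'^2/(\nu+L^{-2})\,d\theta=O(\ln L)$, we have
$\int|\bar f'|^2\le C\eta^2L+o(L)$. The Cameron-Martin shift inequality and
the small-ball estimate for a bridge~\cite{lishao} give the tube
$|f-\bar f|\le L^{-1/2}$ a probability of at least
\begin{equation*}
\exp\Big[-\frac1{2\tau}\int|\bar f'|^2-C(1+aL)\Big].
\end{equation*}
Inside the tube $\Lambda\int W\le C(a+\eta^2)L+o(L)$. The total weight is
therefore at least $\exp[-C(a+\eta^2)L-o(L)]$.

Suppose now that $d>\zeta$ somewhere on the arc. For large $L$, one of two
things happens on an interval of length $1/L$ containing that point. Either
$f$ varies by more than $\zeta/3$ there, or $d\ge\zeta/3$ throughout. The
bridge probability that the first occurs anywhere is at most
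$CLe^{-c\zeta^2L}$. In the second case the weight is at most $e^{-c\zeta^4L}$.
Choose $a$ and $\eta^2$ small compared with $\zeta^4$. The ratio of these
contributions to the total weight then vanishes, so $\sup_\theta d\to0$ in
probability.

\subsubsection{Limiting correlation function}

It follows that $A_i\to\tau\int_{{\rm arc}\ i}d\theta/\nu$ in probability. If
$\nu$ vanishes on the closed arc, the limit is infinite by Fatou's lemma,
because $\nu$ is Lipschitz. From now on $\Gamma(\theta,\theta')$ denotes
Eq.~(\ref{gamma}) with these limiting values. Equation~(\ref{l4}) and
dominated convergence give
\begin{equation}
\langle f^*(\theta)f(\theta')\rangle\to
\sqrt{\nu(\theta)\nu(\theta')}\;\Gamma(\theta,\theta')
\label{corr}
\end{equation}
in $L^1(d\theta)$, for each fixed separation $\vartheta=\theta'-\theta$.

Let $G(\vartheta)$ be the integral of the right side over $\theta$, and write
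$f=\sum_\ell f_\ell e^{i\ell\theta}/\sqrt{2\pi}$. Then
$\langle|f_\ell|^2\rangle$ tends to the Fourier coefficient $p_\ell\ge0$ of
$G$. Since $G(\vartheta)\to1$ as $\vartheta\to0$, Fej\'er's theorem gives
$\sum p_\ell=1$. Also $\sum\langle|f_\ell|^2\rangle\to1$ by Eq.~(\ref{l4}).
Scheff\'e's lemma now yields
\begin{equation}
\sum_\ell\big|\langle|f_\ell|^2\rangle-p_\ell\big|\to0 .
\label{tight}
\end{equation}

At $T=0$, comparison with the trial function $(\nu+L^{-2})^{1/2}$ gives
$\Lambda\int W=O(\ln\Lambda)$. Equations~(\ref{l4})--(\ref{tight}) then hold
with $\Gamma=1$.

\subsection{Free expansion}
\label{sec:flight}

\subsubsection{Interactions during the flight}
\label{sec:int}

The inward-moving atoms focus at the origin, so the effect of interactions
needs a bound that covers the whole flight. We allow a field $\Psi$ with any
number of components, which obeys
\begin{equation}
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+F,\qquad |F|\le3U|\Psi|^3 .
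\label{class}
\end{equation}
Equation~(\ref{gp}) is a special case. Let $\Psi_{\rm lin}$ be the solution
with $F=0$ and the same initial value, and put
$S^4=\iint|\Psi_{\rm lin}|^4\,d^2r\,dt$.

Strichartz's inequality~\cite{tao} bounds both the space-time $L^4$ norm of
$\Psi-\Psi_{\rm lin}$ and $\sup_t\|\Psi-\Psi_{\rm lin}\|$ by a constant times
the space-time $L^{4/3}$ norm of $F$. The $L^4$ norm $Q(t)$ of $\Psi$ up to
time $t$ therefore satisfies $Q\le S+CUQ^3$. It is continuous and starts at
zero, so $Q\le2S$ at all times if $US^2$ is small. Thus there is a universal
$c_0>0$ such that
\begin{equation}
\sup_t\|\Psi-\Psi_{\rm lin}\|\le S\qquad\text{if } US^2\le c_0 .
\label{nonlin}
\end{equation}

We claim that $S$ is small for a narrow ring, whatever its phase. If
$r|\Psi(\br,0)|^2\le g(\theta)h(r-R)^2$ and $\delta\le1/2$, then
\begin{equation}
S^4\le C\,\delta\ln(1/\delta)\int g^2\,d\theta .
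\label{sbound}
\end{equation}

The proof adapts Foschi's argument for the sharp Strichartz
constant~\cite{foschi}. Insert the free propagator in $S^4$, and integrate
over $\br$ and $1/t$. This forces the four source points to form a rectangle,
and gives
\begin{equation*}
S^4=\frac1\pi\int d^2c\int_0^\infty\!\rho\,d\rho\,
\Big|\oint d\mathbf e\,\Psi(\bc+\rho\mathbf e)\otimes
\Psi(\bc-\rho\mathbf e)\Big|^2 .
\end{equation*}
Here $\mathbf e$ runs over the unit circle and $\Psi$ is the initial field.
Let $\Omega(\bc,\rho)\le2\pi$ be the measure of the directions for which both
points lie in its support. By the Cauchy-Schwarz inequality,
\begin{equation}
S^4\le\frac1{4\pi}\iint|\Psi(\by)|^2|\Psi(\by')|^2\,\Omega\,d^2y\,d^2y',
\label{rect}
\end{equation}
with $\bc=(\by+\by')/2$ and $\rho=|\by-\by'|/2$.

Suppose first that the support lies in $|r-R|\le jw$, where
$x=8j\delta\le1$. The squared radii of the points $\bc\pm\rho\mathbf e$ differ
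by $4\rho\,\bc\cdot\mathbf e$, so $\rho|\bc\cdot\mathbf e|\le jwR$. If
$\vartheta$ is the angle between $\by$ and $\by'$, then
$\rho|\bc|\ge|\by\times\by'|/2\ge R^2|\sin\vartheta|/8$. Hence
\begin{equation*}
\Omega\le2\pi\min(1,x/|\sin\vartheta|).
\end{equation*}
The minimum integrates over $\vartheta$ to at most $2\pi x[1+\ln(1/x)]$.
Young's convolution inequality then bounds Eq.~(\ref{rect}) by
$\pi x[1+\ln(1/x)]\int g_j^2\,d\theta$, where $g_j=\int|\Psi|^2r\,dr$. For
$x>1$ we use $\Omega\le2\pi$, which gives $\pi\int g_j^2\,d\theta$.

Now split a general $\Psi$ into the layers $(j-1)w\le|r-R|<jw$, for which
$g_j\le Ce^{-(j-1)^2}g$. Since $S$ is a norm, summing over the layers proves
Eq.~(\ref{sbound}).

\subsubsection{Passage through the center}

The one-dimensional free evolution of $h$ is
\begin{equation*}
h_t(s)=\frac{\exp[-s^2/2(w^2+it)]}{(\pi w^2)^{1/4}(1+it/w^2)^{1/2}} .
\end{equation*}
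Define the two-wave field
\begin{equation}
\psi_2=\sqrt{\frac Nr}\,
\big[h_t(r-R)f(\theta)-i\,h_t(r+R)f(\theta+\pi)\big].
\label{two}
\end{equation}
Its second term comes from the opposite side of the ring, with a Gouy phase
$-\pi/2$. For the initial field (\ref{initial}) we claim
\begin{equation}
\sup_t\|\psi_{\rm lin}-\psi_2\|^2\le
CN\sum_\ell|f_\ell|^2\min[1,(1+\ell^2)\delta].
\label{lin}
\end{equation}

By orthogonality it suffices to treat a single mode
$r^{-1/2}u(r,t)e^{\pm i\ell\theta}$, $\ell\ge0$. With
$Y(x)=\sqrt xJ_\ell(x)$, its exact evolution is
\begin{equation*}
u=\frac{(-i)^\ell}{i\sqrt t}\int_0^\infty
e^{i(r^2+r'^2)/2t}\,Y(rr'/t)\,h(r'-R)\,dr' .
\end{equation*}
Write $Y=\sqrt{2/\pi}\cos(x-\ell\pi/2-\pi/4)+E(x)$. The cosine gives
$h_t(r-R)-i(-1)^\ell h_t(r+R)$, once the integral is extended to $r'<0$ at a
cost $O(e^{-1/2\delta^2})$ in norm. By Minkowski's inequality, the remainder
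has an $L^2(dr)$ norm of at most
\begin{equation*}
\|E\|\int_0^\infty r'^{-1/2}h(r'-R)\,dr'\le C\|E\|\sqrt\delta ,
\end{equation*}
independently of $t$.

To bound $\|E\|$, we write Bessel's equation as
\begin{equation*}
E(x)=(\ell^2-\tfrac14)\int_x^\infty\sin(s-x)\frac{Y(s)}{s^2}\,ds .
\end{equation*}
For $x\ge x_0=2(1+\ell^2)$ this implies $|Y|,|Y'|\le2$ and $|E|\le x_0/x$. For
smaller $x$ we use
\begin{equation*}
\int_0^{x_0}\!Y^2dx=\tfrac12\big[x_0^2J_\ell'(x_0)^2
+(x_0^2-\ell^2)J_\ell(x_0)^2\big]\le Cx_0 .
\end{equation*}
So $\|E\|^2\le C(1+\ell^2)$. The exact and the approximate mode both have
bounded norm, and Eq.~(\ref{lin}) follows.

\section{Results and Discussions}

Put $\nu=\nu(\theta)$, $\bar\nu=\nu(\theta+\pi)$ and
$\Gamma=\Gamma(\theta,\theta+\pi)$, and let
\begin{equation*}
w_t^2=w^2+\frac{t^2}{w^2},\qquad k_t=\frac{2Rt}{w^4+t^2}.
\end{equation*}
\emph{For the model of Sec.~\ref{sec:model} in the limit (\ref{limit}), at
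any $T/T_\phi$ and $\Delta_x/\Delta_c$,}
\begin{equation}
\sup_{t\ge0}\frac1N\int|n-n_*|\,d^2r\to0,
\label{conv}
\end{equation}
\emph{where}
\begin{multline}
n_*=\frac{N}{\sqrt\pi\,w_tr}\Big[\nu\,e^{-(r-R)^2/w_t^2}
+\bar\nu\,e^{-(r+R)^2/w_t^2}\\
+2\Gamma\sqrt{\nu\bar\nu}\;e^{-(r^2+R^2)/w_t^2}\sin(k_tr)\Big].
\label{main}
\end{multline}

To prove this, apply Eq.~(\ref{sbound}) to each realization, with $g=N|f|^2$.
By Eq.~(\ref{l4}), $\langle S^4\rangle\le CN^2\delta\ln(1/\delta)$. The
probability that $US^2>c_0$ is then at most $C(UN)^2\delta\ln(1/\delta)$,
which tends to zero. On that event we use norm conservation,
$\|\psi-\psi_2\|^2\le CN\|f\|^2$, and the boundedness of
$\langle\|f\|^4\rangle$. Otherwise we use Eqs.~(\ref{nonlin}) and (\ref{lin}).
The mean of the sum in Eq.~(\ref{lin}) tends to zero by Eq.~(\ref{tight}).
Together these give
\begin{equation}
\big\langle\sup_t\|\psi-\psi_2\|^2\big\rangle=o(N).
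\end{equation}
By the Cauchy-Schwarz inequality, $n$ and $\langle|\psi_2|^2\rangle$ differ by
$o(N)$ in $L^1$. Finally, we square Eq.~(\ref{two}) and insert
Eq.~(\ref{corr}), which gives $n_*$. This last step is uniform in $t$ because
$\|h_t\|=1$, and Eq.~(\ref{conv}) is proved.

\subsection{Zero temperature expansion}

\subsubsection{Coincident trap centers}

Here $\Gamma=1$ and $\nu=\bar\nu=1/2\pi$. The rings are the last term of
Eq.~(\ref{main}). They emerge at $t\sim Rw$, with spacing
$2\pi/k_t\simeq\pi t/R$. This agrees with the large-argument form of the
noninteracting solution of Ref.~\cite{toikka}, which thus remains valid for a
narrow interacting ring.

\subsubsection{Non-coincident trap centers}

For $\alpha\le1$ the profile is $\nu=(1-\alpha\cos\theta)/2\pi$, and the torus
opens at $\Delta_x=\Delta_c$. For $\alpha>1$ the cloud is a crescent
$|\theta-\pi|<\theta_0$, with
\begin{gather}
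\nu=\frac{\alpha}{2\pi}\big[\cos(\theta-\pi)-\cos\theta_0\big],\nonumber\\
\sin\theta_0-\theta_0\cos\theta_0=\pi/\alpha .
\label{crescent}
\end{gather}
Rings need $\nu\bar\nu>0$, that is, atoms at both ends of a diameter. They
therefore persist as arcs in the two sectors
$|\theta\mp\pi/2|<\theta_0-\pi/2$. These sectors close at $\theta_0=\pi/2$,
where Eq.~(\ref{crescent}) gives $\alpha=\pi$. The limiting pattern has rings
if and only if
\begin{equation}
\Delta_x<\pi\Delta_c .
\end{equation}
Their disappearance is thus distinct from the change of topology, and the
ratio of the two thresholds is independent of the trap and of the coupling.

\subsection{Finite temperature expansion}

Temperature enters Eq.~(\ref{main}) only through $\Gamma$. It changes neither
the positions of the rings nor the time dependence of their growth. Both
$A_1$ and $A_2$ are proportional to $T$, so every factor in
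Eq.~(\ref{product}) decreases with $T$. For a crescent the same is true of
$\Gamma=e^{-A_1/2}$. Hence, \emph{wherever rings are present, their amplitude
decreases strictly with temperature, at every time and every offset.}

There is also a bound independent of the offset. Let $M_1$ and $M_2=1-M_1$ be
the fractions of atoms on the two half rings between $\theta$ and
$\theta+\pi$. The Cauchy-Schwarz inequality gives $A_i\ge\pi^2\tau/M_i$, and
so $A_1^{-1}+A_2^{-1}\le T_\phi/T$. By Eq.~(\ref{product}),
\begin{equation}
\Gamma\le e^{-T/2T_\phi}.
\label{envelope}
\end{equation}
The modulus of the ring term in Eq.~(\ref{main}) therefore integrates to at
most $N\exp(-R^2/w_t^2-T/2T_\phi)$. In particular, heating produces no rings
in the early stage $t\ll Rw$.

\subsubsection{Coincident trap centers}

For $\Delta_x=0$ we have $A_1=A_2=2T/T_\phi$, and
\begin{equation}
\Gamma=e^{-T/2T_\phi}\prod_{j\ge1}
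\tanh^2\frac{(2j-1)\pi^2T_\phi}{4T}.
\label{sym}
\end{equation}
The prefactor is the antipodal coherence of the Gaussian
theory~\cite{mathey,sabharwal}. It dominates at low $T$, so the exponent in
Eq.~(\ref{envelope}) is optimal. The product comes from thermally excited
persistent currents. For $T\gg T_\phi$, Eq.~(\ref{gamma}) gives
$\Gamma\simeq2e^{-T/T_\phi}$, with twice the Gaussian rate. At $T=4T_\phi$,
for example, $\Gamma\approx0.037$ instead of $0.135$.

Reference~\cite{roy} displays the condensate density $n_c$, which we can also
extract. By the estimates above, the one-body density matrix stays within
$o(N)$ of its free evolution in trace norm. Its initial eigenfunctions are the
angular modes, with limiting occupations $Np_\ell$. Since $G>0$, the largest
is $p_0$, and it is separated from the others. Thus
\begin{equation}
n_c(\br,t)=p_0\,n_*(\br,t)\big|_{T=0},
\end{equation}
up to $o(N)$ in $L^1$. The condensate keeps its zero temperature shape and
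only loses atoms.

The thermal cloud $n-n_c$ has rings of its own, with $\Gamma$ replaced by
$\Gamma-p_0$. Now $p_0$ is the mean of $G(\vartheta)$, and by
Eq.~(\ref{product}) $G$ is smallest at $\vartheta=\pi$, where it equals
$\Gamma$. So $\Gamma-p_0<0$ for all $T>0$, and at low temperature
$\Gamma-p_0\simeq-T/6T_\phi$. The thermal atoms collect in the dark rings of
the condensate, and reduce the contrast more than a featureless background
would.

\subsubsection{Non-coincident trap centers}

The rings survive longest in the directions $\theta=\pm\pi/2$, where
$\nu=\bar\nu$ and $\Gamma$ is the late-time visibility. For $\alpha<1$ it is
given by Eq.~(\ref{product}) with
\begin{equation}
A_1=\frac{4\pi\tau\arccos\alpha}{\sqrt{1-\alpha^2}},\quad
A_2=\frac{4\pi\tau(\pi-\arccos\alpha)}{\sqrt{1-\alpha^2}} .
\end{equation}
For $1<\alpha<\pi$ only one arc connects the two points, and
\begin{equation}
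\Gamma=\exp\Big[-\frac{2T}{\pi T_\phi}\,
\frac{{\rm artanh}(\sin\theta_0)}{\alpha\sin\theta_0}\Big].
\end{equation}
The two expressions meet at $\Gamma=e^{-2T/\pi T_\phi}$ when the torus opens.
The exponent diverges as $\Delta_x\to\pi\Delta_c$. At any $T>0$ the visibility
therefore falls continuously to zero at this threshold, whereas at $T=0$ it
equals one up to the threshold.

\subsubsection{Comparison with a frozen thermal cloud}

In Ref.~\cite{roy} the thermal density $\tilde n$ remains at the position of
the trap as a static potential $2U\tilde n$. We can remove this assumption
within the same Hartree-Fock-Bogoliubov-Popov theory. Let the condensate
$\phi$ and the quasiparticle amplitudes $u_j,v_j$ all evolve:
\begin{align*}
i\partial_t\phi&=(-\tfrac12\nabla^2+U|\phi|^2+2U\tilde n)\phi,\\
i\partial_tu_j&=(-\tfrac12\nabla^2+2Un)u_j-U\phi^2v_j,\\
i\partial_tv_j^*&=(-\tfrac12\nabla^2+2Un)v_j^*-U\phi^2u_j^* .
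\end{align*}
Here $n=|\phi|^2+\tilde n$ and $\tilde n=\sum_jN_j(|u_j|^2+|v_j|^2)$, where
$N_j$ are the initial Bose factors and the zero-point term is omitted.

The field $\Psi=(\phi,\sqrt{N_j}u_j,\sqrt{N_j}v_j^*)$ satisfies
Eq.~(\ref{class}). Suppose the total initial density is narrow in the sense of
Eq.~(\ref{sbound}), with $\int g^2d\theta=O(N^2)$. Here $w$ may be the width
of a thermal cloud occupying many radial levels. In the limit (\ref{limit}),
Eq.~(\ref{nonlin}) shows that $\phi$ differs from its free evolution by
$o(\sqrt N)$ at all times. A narrow thermal cloud that is free to move thus
imprints no additional rings on the condensate.

\subsection{Arbitrary width and coupling}

We return to the $N$-body problem of Sec.~\ref{sec:boost}. Choosing
$b=e^{-i\bq\cdot\br}$ and $\by=\xi_t^2\bq$ in Eq.~(\ref{key}), and restoring
units, we obtain
\begin{equation}
\Big|\int n(\br,t)e^{-i\bq\cdot\br}d^2r\Big|
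\le N\exp\Big(-\frac{k_{\rm B}T\,q^2t^2}{2mN}\Big).
\label{fourier}
\end{equation}
This holds for every $N$, $T$, $t$ and $\bq$, and contains neither the trap
nor the interaction. At this level of generality the constant in the exponent
is optimal. Indeed, atoms bound by a very stiff harmonic pair potential move
as one particle of mass $N$. Released from a harmonic trap, their density is
Gaussian with variance $(1+t^2)\coth(1/2T)/2N$, which is asymptotic to
$\xi_t^2$ for large $t$ and $T$.

Rings involve wave vectors in all directions, so we also bound all fine
structure at once. For $K=k^2\xi_t^2\ge2$ we can write $n=n_<+n_>$, where
$n_<$ contains only wave numbers $q\le k$ and
\begin{equation}
\int|n_>|\,d^2r\le CNKe^{-K/2},
\label{highpass}
\end{equation}
with a universal $C$.

To see this, average Eq.~(\ref{key}) over the directions of $\by$ at
$y=k\xi_t^2$. This multiplies the Fourier transform of $b$ by the modified
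Bessel function $I_0(yq)$. Let $\chi$ be a smooth step rising from $0$ at $-1$
to $1$ at $0$, and define $n_>$ by the Fourier multiplier $\chi(yq-K)$. Take
$b$ to be the multiplier $\chi(yq-K)/I_0(yq)$ applied to a band-limited
Schwartz function $b_1$. As a function of $y\bq$, this multiplier has Sobolev
$H^2$ norm at most $CKe^{-K}$. That norm bounds the $L^1$ norm of its kernel,
so $\sup|b|\le CKe^{-K}\sup|b_1|$. Equation~(\ref{key}) now gives
\begin{equation*}
\Big|\int b_1n_>\,d^2r\Big|\le CNKe^{-K/2}\sup|b_1| ,
\end{equation*}
and Eq.~(\ref{highpass}) follows by duality.

For $k=2R/t$, the wave number set by the diameter, $K=4T/\pi^2T_\phi$.
Structure on this scale is thus exponentially suppressed at high temperature,
however wide the torus and however strong the collisions at its center.

\section{Conclusions}

We have obtained the mean density of an expanding narrow ring in closed form,
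for any $T/T_\phi$ and any offset of the trap centers. When the thermal atoms
move, the interference rings weaken monotonically with temperature and do not
appear earlier. They outlast the transition to a simply connected cloud and
vanish at $\Delta_x=\pi\Delta_c$. Since $\Gamma$ is strictly monotonic in $T$,
the contrast of an averaged image can serve as a thermometer.

These statements are proved for the classical-field model of
Sec.~\ref{sec:model} in the limit (\ref{limit}). The convergence is in $L^1$,
so it does not describe the central peak, which holds a vanishing fraction of
the atoms. For a wide torus, such as the one simulated in Ref.~\cite{roy}, the
many-body bounds (\ref{fourier}) and (\ref{highpass}) still apply and force
the rings to fade at $T\gg T_\phi$. They do not fix the sign of the first
thermal correction in a wide torus, which remains open.

\begin{thebibliography}{99}
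\bibitem{andrews} M. R. Andrews \emph{et al.}, Science \textbf{275}, 637 (1997).
\bibitem{petrov} D. S. Petrov, G. V. Shlyapnikov, and J. T. M. Walraven,
Phys. Rev. Lett. \textbf{85}, 3745 (2000).
\bibitem{dettmer} S. Dettmer \emph{et al.}, Phys. Rev. Lett. \textbf{87},
160406 (2001).
\bibitem{ryu} C. Ryu \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 260401 (2007).
\bibitem{murray} N. Murray \emph{et al.}, Phys. Rev. A \textbf{88}, 053615 (2013).
\bibitem{toikka} L. A. Toikka, \emph{Self-interference of a toroidal
Bose-Einstein condensate}, arXiv:1309.5935.
\bibitem{mathey} L. Mathey, A. Ramanathan, K. C. Wright, S. R. Muniz,
W. D. Phillips, and C. W. Clark, Phys. Rev. A \textbf{82}, 033607 (2010);
arXiv:1007.0281.
\bibitem{sabharwal} P. Sabharwal, D. G. Allman, P. Debnath, and K. C. Wright,
\emph{Thermal phase fluctuations in narrow superfluid rings}, arXiv:2407.04229.
\bibitem{shell} \emph{Geometric filtering effect in expanding Bose-Einstein
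condensate shells}, arXiv:2510.12309.
\bibitem{roy} A. Roy and D. Angom, \emph{Finite temperature expansion dynamics
of Bose-Einstein condensates}, arXiv:1610.04440.
\bibitem{roy2} A. Roy and D. Angom, \emph{Ramifications of topology and thermal
fluctuations in quasi-2D condensates}, arXiv:1605.03818.
\bibitem{blakie} P. B. Blakie, A. S. Bradley, M. J. Davis, R. J. Ballagh, and
C. W. Gardiner, Adv. Phys. \textbf{57}, 363 (2008).
\bibitem{gawryluk} K. Gawryluk \emph{et al.}, J. Phys. B \textbf{43}, 105303 (2010).
\bibitem{mcbryan} O. A. McBryan and T. Spencer, Commun. Math. Phys.
\textbf{53}, 299 (1977).
\bibitem{koma} T. Koma and H. Tasaki, Phys. Rev. Lett. \textbf{68}, 3248 (1992).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}
(Springer, 1976), Chap. IX.
\bibitem{dodson} B. Dodson, Duke Math. J. \textbf{165}, 3435 (2016).
\bibitem{revuz} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
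Motion} (Springer, 1999), Chap. V.
\bibitem{delmaestro} A. Del Maestro and I. Affleck, Phys. Rev. B \textbf{82},
060515(R) (2010).
\bibitem{lishao} W. V. Li and Q.-M. Shao, in \emph{Handbook of Statistics},
Vol. 19 (Elsevier, 2001), p. 533.
\bibitem{tao} T. Tao, \emph{Nonlinear Dispersive Equations} (AMS, 2006),
Theorem 2.3.
\bibitem{foschi} D. Foschi, J. Eur. Math. Soc. \textbf{9}, 739 (2007).
\end{thebibliography}

\end{document}
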